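\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}
\newenvironment{remark}{\begin{re}\em}{\end{re}}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\square$\par\medskip}

\begin{document}

\title{ISOTRIVIALITY OF K\"AHLER FAMILIES OF NON-PROJECTIVE MANIFOLDS
WITHOUT TORELLI THEOREMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $f:X\to S$ be a fibration of a compact K\"ahler manifold. Campana [C06]
proved that $f$ is isotrivial as soon as one smooth fibre is a hyperk\"ahler
manifold without algebraic factor, a sufficiently general complex torus, or
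the Kummer manifold of such a torus. We give a direct proof. In each case,
contraction with holomorphic $2$-forms of $X$ defines a holomorphic connection
near the fibre, and the flows of horizontal vector fields are the required
isomorphisms. No period map, Kuranishi space or cycle space is used.

We first fix the terminology, which is that of [C06].

\subsection{Tori, Kummer manifolds and hyperk\"ahler manifolds.}

A complex torus $T=\C^n/\Lambda$ is {\it irreducible in weight $2$} if every
rational Hodge substructure of $H^2(T,\C)$ with non-zero $(2,0)$-part contains
$H^{2,0}(T)$. We write $z_1,\dots,z_n$ for the coordinates of $\C^n$. If $T$
is not projective, then $n\geq 2$.

Let $b:\hat T\to T$ be the blow-up of the set $T[2]$ of $2$-torsion points.
The involution $z\mapsto -z$ lifts to $\hat T$. The quotient is the
{\it Kummer manifold} of $T$, and $\pi$ will denote the quotient map.

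A {\it hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold
with an everywhere non-degenerate holomorphic $2$-form. It is
{\it irreducible} if $h^{2,0}=1$. It is {\it without algebraic factor} if it
is a product of non-projective irreducible ones. Every hyperk\"ahler manifold
is a product of irreducible ones [Be83], so this holds in particular in
algebraic dimension zero.

\subsection{Fibrations.}

A {\it fibration} is a surjective holomorphic map $f:X\to S$ with connected
fibres, from a compact connected K\"ahler manifold to a complex space. We may
take $S$ reduced, and it is irreducible. The smooth points of $S$ over which
$f$ is a submersion form a dense Zariski open set $S^*$. The {\it smooth
fibres} are the $X_s=f^{-1}(s)$ with $s\in S^*$. Over $S^*$ we have the
vertical tangent bundle $V=\ker df\subset T_X$, and $T_X/V=f^*T_S$. ``Near
$X_s$'' means on $f^{-1}(U)$ for a small neighbourhood $U$ of $s$. Since $f$
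is proper, these sets form a basis of neighbourhoods of $X_s$.

The fibration is {\it isotrivial} if its fibres over some dense Zariski open
subset of $S$ are all isomorphic.

\subsection{The main result.}

\begin{theorem}\label{main} {\rm ([C06], Th\'eor\`eme 1.1)}
Let $f:X\to S$ be a fibration with a smooth fibre $F=X_s$ of one of the
following kinds:

1. a hyperk\"ahler manifold without algebraic factor;

2. a non-projective complex torus $T$, irreducible in weight $2$;

3. the Kummer manifold of such a torus $T$.

\noindent Then $f$ is isotrivial. More precisely, $f$ is a holomorphic fibre
bundle with fibre $F$ over a dense Zariski open set containing $s$.
\end{theorem}

The $2$-forms are produced in \S\ref{forms}. In \S\ref{criterion} the theorem
is reduced to finding a connection near $F$, which is done in
\S\S\ref{tori}--\ref{hk}.

Besides the Hodge decomposition and Hartogs' theorem, we use the following
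textbook results of Kodaira [K54] and Grauert [G60] (for the latter see also
[BHPV04], Chapter I, \S8).

\begin{itemize}
\item[(K)] A compact complex manifold with a rational K\"ahler class is
projective.
\item[(G1)] The direct image of a coherent sheaf by a proper holomorphic map
is coherent.
\item[(G2)] Let $E$ be a holomorphic vector bundle near a smooth fibre $X_s$.
Then $t\mapsto h^0(X_t,E|_{X_t})$ is upper semicontinuous. If it is constant,
every section of $E|_{X_s}$ extends to a section of $E$ near $X_s$.
\end{itemize}

\subsection{Motivation: connections in place of periods.}

The proof in [C06] shows that the periods of the $2$-forms of the fibres are
constant. It then appeals to the local Torelli theorem for each of the three
classes of manifolds, and to the compactness of the components of the cycle
space of $X$. A reducible hyperk\"ahler fibre needs a further step, in which
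relative cycle spaces and a finite base change split $f$ into a fibre product.
The accounts in [MP07], \S6, and [C26], \S2, also go through local Torelli.
All these steps disappear here. We do not even need to know beforehand that
the fibres close to $F$ are again products, tori or Kummer manifolds.

\begin{remark}
The arguments of \S\ref{forms} are the part of [C06] that we keep, and they
are given in full. Proposition \ref{oneform} is C.~Voisin's lemma ([C06],
2.1), arranged so that one form serves for all submanifolds. Corollary
\ref{allforms} is the first step in the proof of [C06], 3.5.

Trivialising a family by a connection goes back to Ehresmann [E50], and taking
the orthogonal of the fibres for a $2$-form is standard in symplectic geometry
([GLS96], Chapter 1). In the holomorphic setting, Verbitsky ([Ve98], \S3) uses
a splitting of the normal sequence to show that the deformations of a
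trianalytic submanifold are isomorphic. Soldatenkov and Verbitsky ([SV21],
Theorem 2.5) trivialise, by Moser's method, families of compact holomorphic
symplectic manifolds with constant period and $H^1(\cO)=0$. Their result could
replace local Torelli in case 1, but it applies neither to tori nor to Kummer
manifolds of dimension at least $3$.
\end{remark}

\section{Restriction of holomorphic $2$-forms.}\label{forms}

\begin{proposition}\label{oneform}
A compact K\"ahler manifold $X$ carries a holomorphic $2$-form $u$ whose
restriction to every non-projective compact connected submanifold $Y\subset X$
is non-zero.
\end{proposition}

\begin{proof}
The classes in $H^2(X,\R)$ whose $(1,1)$-component is a K\"ahler class form a
non-empty open set. Choose a rational class $c=[u]+[\omega]+[\bar u]$ in it,
with $u$ holomorphic and $\omega$ K\"ahler. If $u|_Y=0$, then
$[\omega|_Y]=c|_Y$ is rational, and $Y$ is projective by (K).
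\end{proof}

\begin{corollary}\label{allforms}
In cases 2 and 3 of Theorem \ref{main}, there are holomorphic $2$-forms
$u_{ij}=-u_{ji}$ on $X$ with $u_{ij}|_F=dz_i\wedge dz_j$ for all $i,j$. In
case 3 this equality is meant after pulling both sides back to $\hat T$.
\end{corollary}

\begin{proof}
The fibre $F$ is not projective. Indeed, in case 3 its finite cover $\hat T$
would otherwise be projective, and so would the Albanese torus $T$ of
$\hat T$. Hence $u|_F\neq0$.

Let $r:H^2(X,\C)\to H^2(T,\C)$ be the restriction to $F$, followed in case 3
by $b_*\pi^*$. It is a morphism of rational Hodge structures. On holomorphic
$2$-forms, $\pi^*$ is injective and $b_*$ is the inverse of the isomorphism
$b^*$, so $r(u)\neq 0$. By irreducibility in weight $2$, the image of $r$
contains $H^{2,0}(T)$. As $r$ preserves types, $r(H^{2,0}(X))=H^{2,0}(T)$.
\end{proof}

\section{An isotriviality criterion.}\label{criterion}

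\begin{definition}
A connection near a smooth fibre $F$ is a holomorphic subbundle $H\subset T_X$,
defined near $F$, such that $T_X=V\oplus H$.
\end{definition}

No integrability is required. For instance, if a holomorphic bundle map
$T_X\to E$ restricts to an isomorphism $V\to E$ at the points of $F$, then it
does so near $F$, and its kernel is a connection.

\begin{proposition}\label{crit}
If a fibration $f:X\to S$ has a connection near one smooth fibre $F=X_s$, then
it is a holomorphic fibre bundle with fibre $F$ over a dense Zariski open set
$S^\circ$ containing $s$.
\end{proposition}

\begin{proof}
The coherent sheaf $N=\mathcal{H}om(f^*\Omega^1_S,\cO_X)$ equals $f^*T_S$ over
$S^*$. By (G1), the cokernel of $df:f_*T_X\to f_*N$ is coherent, so its
support $Z\subset S$ is analytic. The connection gives a right inverse of $df$
near $F$, so $s\notin Z$. Put $S^\circ=S^*\setminus Z$. This set is dense and
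connected because $S$ is irreducible.

Let $t_1,\dots,t_d$ be coordinates centred at a point $a\in S^\circ$. Since
$a\notin Z$, each $\partial/\partial t_k$ lifts to a holomorphic vector field
near $X_a$. Its flow $g^k_\tau$ covers translation by $\tau$ in the coordinate
$t_k$. As $f$ is proper, for a small polydisc $D$ we get a holomorphic map
$$X_a\times D\to f^{-1}(D),\qquad
(x,t)\mapsto g^1_{t_1}\circ\dots\circ g^d_{t_d}(x),$$
over $D$. Running the flows backwards, in the opposite order, gives its
inverse. So $f$ is locally trivial over the connected set $S^\circ$.
\end{proof}

\section{Tori and their Kummer manifolds.}\label{tori}

In this section the $u_{ij}$ are the forms of Corollary \ref{allforms}. Recall
that $n\geq2$.

\begin{proposition}\label{torus}
In case 2 there is a connection near $F$.
\end{proposition}

\begin{proof}
The smooth fibres are K\"ahler and diffeomorphic to $F$, so
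$h^0(X_t,\Omega^1_{X_t})=\frac12 b_1(F)$ is constant. By (G2), the forms
$dz_1,\dots,dz_n$ extend to sections of $V^*$, which still form a frame near
$F$. Let $e_1,\dots,e_n$ be the dual frame of $V$. For each $j$ choose an
index $i\neq j$ and set
$$\beta_j=u_{ij}(e_i,\,\cdot\,).$$
This is a holomorphic $1$-form near $F$, and $\beta_j|_F=dz_j$. Thus
$(\beta_1,\dots,\beta_n):T_X\to\cO^n$ is an isomorphism on $V$ along $F$, and
its kernel is a connection.
\end{proof}

The vector fields $\partial/\partial z_i$ are odd, so they do not descend to
the Kummer manifold. There we use all the $u_{ij}$ together, and the same
parity makes the obstruction vanish.

\begin{proposition}\label{kummer}
In case 3, the kernel of
$$\phi:T_X\to E=\bigoplus_{i<j}V^*,\qquad
\xi\mapsto\big(u_{ij}(\xi,\,\cdot\,)|_V\big)_{i<j},$$
is a connection near $F$.
\end{proposition}

\begin{proof}
$\bullet$ {\it $\phi$ is injective on $V$ at each point of $F$.} We must see
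that the forms $u_{ij}|_F$ have no common kernel. Off the exceptional divisors
this is clear, since the $z_i$ are local coordinates. Near a point of an
exceptional divisor, centre the $z_i$ at the corresponding point of $T[2]$.
After renumbering them, $y=z_1^2$ and $w_j=z_j/z_1$ $(j\geq2)$ are local
coordinates on $F$, and
$$u_{1j}|_F=dz_1\wedge dz_j=\tfrac12\,dy\wedge dw_j\qquad(j=2,\dots,n).$$
These forms have no common kernel either. Hence $\phi(V)\cong V$ is a
subbundle of $E$ near $F$, and $Q=E/\phi(V)$ is a vector bundle there.

\smallskip

$\bullet$ {\it $H^0(F,Q|_F)=0$.} The open set $T'=T\setminus T[2]$ is an
\'etale double cover of a dense open subset of $F$. On $T'$, the pull-backs of
$V$ and $E$ are trivialised by the $\partial/\partial z_k$ and the $dz_k$, and
$\phi|_V$ has constant coefficients. So the pull-back of $Q$ is a trivial
bundle $T'\times Q_0$. The covering involution changes the sign of every
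$dz_k$. A section of $Q|_F$ therefore pulls back to a holomorphic map
$q:T'\to Q_0$ with $q(-z)=-q(z)$. By Hartogs' theorem $q$ extends to $T$. It
is then constant and odd, hence zero.

\smallskip

$\bullet$ {\it Conclusion.} By (G2), $H^0(X_t,Q|_{X_t})=0$ for $t$ near $s$.
The bundle $T_X/V=f^*T_S$ is trivial on each $X_t$, so the map $T_X/V\to Q$
induced by $\phi$ vanishes near $F$. Thus $\phi$ maps $T_X$ into the bundle
$\phi(V)$, and maps $V$ isomorphically onto it. Its kernel is therefore a
connection.
\end{proof}

\section{The hyperk\"ahler case.}\label{hk}

\begin{proposition}\label{sympl}
In case 1, the form $u$ of Proposition \ref{oneform} is non-degenerate on $F$,
and the $u$-orthogonal of $V$ is a connection near $F$.
\end{proposition}

\begin{proof}
Write $F=F_1\times\dots\times F_k$, with projections $p_j$, where each $F_j$ is
irreducible and non-projective, with symplectic form $\sigma_j$. The $F_j$
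have no non-zero holomorphic $1$-form, so the K\"unneth formula gives
$u|_F=\sum c_j\,p_j^*\sigma_j$ with $c_j\in\C$. Fixing a point in each of the
other factors embeds $F_j$ in $X$, and $u$ restricts to $c_j\sigma_j$ on it.
By Proposition \ref{oneform}, every $c_j$ is non-zero. So $u|_F$ is
non-degenerate. This means that the map $T_X\to V^*$,
$\xi\mapsto u(\xi,\,\cdot\,)|_V$, is an isomorphism on $V$ along $F$, so its
kernel is a connection.
\end{proof}

By Propositions \ref{torus}, \ref{kummer} and \ref{sympl}, the criterion
\ref{crit} applies in all three cases. This proves Theorem \ref{main}.

\section{Bibliography.}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[BHPV04] W. Barth, K. Hulek, C. Peters, A. Van de Ven. Compact Complex
Surfaces. Second edition, Springer (2004).

[Be83] A. Beauville. Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe
de Chern est nulle. J. Differential Geom. 18 (1983), 755--782.

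[C06] F. Campana. Isotrivialit\'e de certaines familles k\"ahl\'eriennes de
vari\'et\'es non projectives. Math. Z. 252 (2006), 147--156. Numbering as in
arXiv:math/0408148.

[C26] F. Campana. Bogomolov decomposition and compact K\"ahler manifolds of
algebraic dimension zero. arXiv:2605.19713.

[E50] C. Ehresmann. Les connexions infinit\'esimales dans un espace fibr\'e
diff\'erentiable. Colloque de topologie, Bruxelles (1950), 29--55.

[G60] H. Grauert. Ein Theorem der analytischen Garbentheorie und die
Modulr\"aume komplexer Strukturen. Publ. Math. IHES 5 (1960), 5--64.

[GLS96] V. Guillemin, E. Lerman, S. Sternberg. Symplectic Fibrations and
Multiplicity Diagrams. Cambridge University Press (1996).

[K54] K. Kodaira. On K\"ahler varieties of restricted type. Ann. of Math. 60
(1954), 28--48.

[MP07] R. Moosa, A. Pillay. Model theory and K\"ahler geometry.
arXiv:math/0702468.

[SV21] A. Soldatenkov, M. Verbitsky. The Moser isotopy for holomorphic
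symplectic and C-symplectic structures. arXiv:2109.00935.

[Ve98] M. Verbitsky. Deformations of trianalytic subvarieties of hyperk\"ahler
manifolds. Selecta Math. 4 (1998), 447--490. arXiv:alg-geom/9610010.

\end{document}
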